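# How time-reversal symmetry rules out spectrum-wide quantum criticality in class CI: No stack of plateau transitions at any disorder strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The surface of a three-dimensional topological superconductor in class CI carries an even number $\nu$ of Dirac cones, to which disorder couples as an $\mathrm{Sp}(\nu)$ gauge field. Numerical studies have led to the conjecture that all finite-energy states of this theory are critical and belong to the spin quantum Hall plateau transition. We disprove this conjecture for Gaussian gauge disorder whose spectrum has a power-law tail. For every $\nu$, every disorder strength and every energy $E\neq0$, three properties of a critical point are incompatible: finite conductivity and density of states, multifractality, and a nonzero conductance at the dephasing length. No extra bands are added, and no statistical symmetry is broken. The proof shows that at $E\ne0$ a pure gauge perturbation can act as a positive point potential. This yields a nonperturbative weak-localization inequality for the Kubo conductivity, which has no conducting fixed point in two dimensions.

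**Contents.** 1 Introduction · 2 Fundamentals · 3 Gauge disorder at finite energy: point potentials · 4 Time-reversal symmetry: flow of the conductivity · 5 Two dimensions: no conducting fixed point · 6 Discussion · 7 Outlook and further directions

## 1. Introduction

Three classes of the tenfold way, CI, AIII and DIII, describe time-reversal invariant topological superconductors (TSCs) in three dimensions [1]. Their surface quasiparticles are two-dimensional (2D) Dirac or Majorana fermions. In class CI the only potential allowed by symmetry is a non-abelian gauge field. At zero energy the disordered surface is a Wess–Zumino–Novikov–Witten theory, and it is critical [2,3].

The fate of the states at finite energy is disputed. Symmetry places them in the orthogonal class, for which scaling theory predicts localization [3,4]. Simulations instead found the same multifractal statistics throughout the spectrum, first in class CI [5] and then in classes AIII and DIII [6,7]. Karcher and Foster [8] reviewed this *spectrum-wide quantum criticality* and strengthened the class CI evidence. Their data point to a stack of spin quantum Hall plateau transitions (SQHPT), with anomalous dimensions $\Delta_q\simeq q(1-q)/8$ and conductivity $\sqrt3/2$.

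Later work narrowed the conjecture but did not remove it. Altland *et al.* [9] showed that the surface states of most TSCs can be localized by perturbations outside the minimal Dirac theory, and they attributed the stack to a statistical symmetry. In class CI, localization was observed numerically after coupling the surface to an additional band [10]. A December 2026 review [11] reports that the Dirac equation itself predicts the critical stack, for even as well as odd winding numbers.

In this paper we prove that the minimal class CI Dirac theory has **no critical energy other than $E=0$**. The result holds for arbitrarily weak disorder and for all winding numbers. It excludes every multifractal critical point with finite conductivity, whatever its exponents. We do not prove exponential localization, and we need the disorder spectrum to have a power-law tail, which may be arbitrarily weak.

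The closest earlier work is the OpenAI preprint [12] on pure-point spectrum for the 2D Anderson model. Three ideas that we use appear there:

- Transport is measured by a Dirichlet energy of probes.
- Closing one probe of a real symmetric system lowers this energy by a square.
- A submean inequality excludes a nonzero limit.

The equivalence of a single voltage probe with a random phase is older [13]. The argument of [12] rests on positive rank-one site potentials. A gauge field has infinite rank and no sign, so that argument does not apply here, and we use none of its theorems. The new steps are the construction of positive point potentials from gauge fields, and an infinitesimal flow inequality for the Gaussian ensemble. Erdős and Hasler [14] earlier used the fine structure of a random magnetic field to overcome a lack of positivity.

### 1.1 Outline

Section 2 defines the model and states the theorem. Section 3 constructs the point potentials. Section 4 derives the flow of the conductivity, and Section 5 excludes a conducting fixed point. Section 6 discusses the scope of the result.

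## 2. Fundamentals

### 2.1 Dirac surface theory

Let $\nu$ be even, and let $\mathfrak g$ be the space of Hermitian generators of $\mathrm{Sp}(\nu)$. On a torus of integer side $L$ we consider
$$H=\hat{\boldsymbol\sigma}\cdot(-i\nabla+\mathbf A),\qquad A_1(x),A_2(x)\in\mathfrak g. \tag{1}$$
The components of $A_1,A_2$ in an orthonormal basis of $\mathfrak g$ are independent centered Gaussian fields. Their covariance is $\lambda L^{-2}\sum_p\hat\delta_\xi(p)e^{ip\cdot(x-y)}$, with $\lambda>0$ and
$$c_1(1+|p|)^{-2\beta}\le\hat\delta_\xi(p)\le c_2(1+|p|)^{-2\beta},\qquad 2<\beta<3. \tag{2}$$
The constants $c_1,c_2>0$ are arbitrary. One example is $\delta_\xi(r)\propto(1+r/\xi)e^{-r/\xi}$. Another is a Gaussian correlator plus any positive multiple of this one. The fields lie in $C^{1,\alpha}$ for $0<\alpha<\beta-2$, and we fix such an $\alpha$.

Write the color space as $\mathbb C^2\otimes\mathbb C^{\nu/2}$, with Pauli matrices $\hat\tau_i$ on the first factor. Then $\mathfrak g$ is spanned by $\hat\tau_i\otimes(\text{real symmetric})$ and $1\otimes(\text{imaginary antisymmetric})$. Complex conjugation followed by $\hat\sigma_2\hat\tau_2$ is an antiunitary symmetry of $H$ with square $+1$. We choose a spinor basis fixed by it, so that $H$ is **real**.

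The real symmetric matrices are spanned by
$$\hat\sigma_1\tau,\quad\hat\sigma_2\tau,\quad\hat\sigma_3\tau,\quad\{\tau',\tau\}\qquad(\tau,\tau'\in\mathfrak g). \tag{3}$$
Indeed, the color matrices that are even under the symmetry are spanned by $1\otimes(\text{real symmetric})$ and $\hat\tau_i\otimes(\text{imaginary antisymmetric})$. These arise as anticommutators with $\tau'=\hat\tau_i\otimes1$. Only the first two types in (3) occur in $H$.

### 2.2 Kubo conductivity and multifractality

Fix $E\ne0$. As in [8], we take the broadening $\eta$ on the scale of the level spacing:
$$\eta=K/L^2,\qquad K\ge1,\qquad \ell=\eta^{-1/2}.$$
The length $\ell$ is the dephasing length of a conductor with finite conductivity and density of states. Put
$$\mathcal L=H-E,\qquad G=(\mathcal L-i\eta)^{-1},\qquad S=1+T,\qquad T=2i\eta G.$$
The operator $S$ is unitary and symmetric. Let $\Pi$ project onto $|\mathcal L|\le1$, and write $G_<=\Pi G$ and $G_>=G-G_<$. The local density of states in a unit square $\square$ is, up to a factor $\pi$,
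$$\rho=\operatorname{tr}(1_\square\operatorname{Im}G_<).$$

Let $\|\cdot\|_p$ denote the Schatten norm. For a voltage profile $f$, the Kubo–Greenwood dissipation in units of $e^2/h$ is
$$Q(f)=\tfrac12\|[f,S]\|_2^2=2\operatorname{tr}\big[(\hat{\boldsymbol\sigma}\cdot\nabla f)\operatorname{Im}G\,(\hat{\boldsymbol\sigma}\cdot\nabla f)\operatorname{Im}G\big].$$
In an Ohmic medium it equals $\sigma\int|\nabla f|^2$. We define the conductivity and the conductance at scale $\ell$ by
$$\sigma_L=\frac1{8\pi^2}\sum_fQ(f),\qquad g_\chi=Q\big(\chi(\cdot/\ell)\big).$$
Here $\chi\in C_c^\infty(\mathbb R^2)$, and $\sum_f$ always runs over the four profiles $\cos(2\pi x_j/L)$ and $\sin(2\pi x_j/L)$, $j=1,2$.

### 2.3 Critical energies

We call $E$ **critical** if it has the three properties in Table 1.

| | Property | Value in an SQHPT stack |
|---|---|---|
| (C1) Finite | $\sup_{K\ge1}\limsup_{L\to\infty}\mathbb E(\rho+\sigma_L)<\infty$ | smooth density of states, $\sigma\to\sqrt3/2$ |
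| (C2) Multifractal | $\mathbb E\rho^{1/2}\le L^{-c}$ at $K=1$, for some $c>0$ and all large $L$ | $\mathbb E\rho^{1/2}\sim L^{-\Delta_{1/2}}$, $\Delta_{1/2}\simeq1/32$ |
| (C3) Conducting | $\liminf_{K\to\infty}\liminf_{L\to\infty}\mathbb E\min(g_\chi,1)>0$ for some $\chi$ | $g_\chi\simeq\sigma\int\lvert\nabla\chi\rvert^2$ for wide $\chi$ |

*Table 1. Properties shared by scale-invariant 2D critical points with a finite density of states [3]. No value of an exponent or of the conductivity is prescribed.*

**Theorem.** *For every even $\nu\ge2$, every $\lambda>0$ and every covariance satisfying (2), no energy $E\neq0$ is critical. That is, if (C1) and (C2) hold, then for every $\chi$,*
$$\liminf_{K\to\infty}\ \liminf_{L\to\infty}\ \mathbb E\min(g_\chi,1)=0.$$

From now on we assume (C1) and (C2). Since $\rho(K)\le K\rho(1)$, the bounds on $\mathbb E\rho$ and $\mathbb E\rho^{1/2}$ hold uniformly on bounded ranges of $K$.

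### 2.4 Probes and elementary estimates

Put $M=\ln L$. We write "poly" for a quantity bounded by a fixed power of $M$. The symbol $o(1)$ refers to $L\to\infty$, uniformly for bounded $K$. Constants $C$ do not depend on $L$ or $K$.

Tile the torus by squares of side $w=1/\lceil M^6\rceil$. A *probe* $a$ consists of a square, with center $x_a$, and a real basis spinor. Let $v_a$ be the corresponding normalized indicator function. Set $P=\sum_av_av_a^{\mathsf T}$, and write $O_{ab}=v_a^{\mathsf T}Ov_b$ for any operator $O$.

Each probe $e$ defines a coupling $\kappa_e>0$ and a unit vector $u=u^{(e)}$ by
$$Tv_e=i\sqrt{\kappa_e}\,u.\qquad\text{Then}\quad S\bar u=u,\qquad T_{ae}=i\sqrt{\kappa_e}\,u_a. \tag{4}$$
The identity $S\bar u=u$ follows from $SG^\dagger=G$ and the reality of $H$. Splitting $G=G_<+G_>$ gives
$$\mathbb E\sum_e\kappa_e\le4K\,\mathbb E\rho+o(1). \tag{5}$$

Let $\omega_a(x)=e^{-\operatorname{dist}(x,x_a)}$. Whenever $\|\mathbf A\|_{C^{1,\alpha}}\le2M$,
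$$\|\omega_a^{1/4}(H-i)^{-1}\|_4+\|\omega_a^{1/2}\Pi\|_2\le\text{poly},\qquad\|G_>\|_4^2\le L\,\text{poly},\qquad\|(1-P)\Pi\|\le CwM. \tag{6}$$
The Schatten bounds follow from the resolvent identity, $|\nabla\omega_a|\le\omega_a$, and the inequality $\|f(x)g(-i\nabla)\|_4\le C\|f\|_{L^4}\|g\|_{L^4}$ [15]. The last bound is Poincaré's inequality.

By Gaussian concentration [16], $\|\mathbf A\|_{C^{1,\alpha}}\le2M$ fails with probability $O(L^{-\infty})$, that is, smaller than every power of $L$. Hence the leakage out of the probe space is small:
$$\mathfrak l:=\|(1-P)TP\|_2^2,\qquad\mathbb E\,\mathfrak l\le Cw^2M^2K\,\mathbb E\rho+o(1)=o(1). \tag{7}$$

## 3. Gauge disorder at finite energy: point potentials

We choose three small parameters,
$$\delta=w^2/M,\qquad s=M^{-q},\qquad\epsilon=s^{10},$$
where the constant $q$ is fixed in Lemma 1. Split $\mathbf A=\mathbf A'+\mathbf A''$ into independent fields whose covariances are $1-\epsilon^2$ and $\epsilon^2$ times the original one. The perturbations constructed below depend only on $\mathbf A'$. The field $\mathbf A''$ is kept in reserve to absorb them.

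### 3.1 Roughness of the field strength

Let $\vartheta_s$ be a smooth mollifier supported in the disc of radius $s$. For a probe $a$, set $y_j=x_a+(3js,0)$ for $1\le j\le n=\lceil M^2\rceil$, and define
$$W_j=\int\partial_1\vartheta_s(y-y_j)\,\operatorname{curl}\mathbf A'(y)\,d^2y\ \in\mathfrak g.$$
Let $\mathcal G$ be the event that $\|\mathbf A'\|_{C^{1,\alpha}}\le M$, $\|\mathbf A''\|_{C^{1,\alpha}}\le\epsilon M$, and
$$\max_j|\langle\tau,W_j\rangle|\ge c\,s^{\beta-3}\quad\text{for all probes and all unit }\tau\in\mathfrak g. \tag{8}$$

For small $c>0$ we have $\mathbb P(\mathcal G^c)=O(L^{-\infty})$. The two norm bounds again follow from Gaussian concentration.

To prove (8), take real numbers $\gamma_j$ and put $h=\sum_j\gamma_j\partial_1^2\vartheta_s(\cdot-y_j)$. The supports are disjoint, so $\|h\|_{L^2}^2\asymp s^{-6}|\gamma|^2$. Interpolation gives $\|h\|_{H^\beta}\le Cs^{-\beta}\|h\|_{L^2}$. Keeping only the contribution of $A_2'$, we obtain from (2)
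$$\operatorname{Var}\sum_j\gamma_j\langle\tau,W_j\rangle\ge c'\|h\|_{H^{-\beta}}^2\ge c'\frac{\|h\|_{L^2}^4}{\|h\|_{H^\beta}^2}\ge c''s^{2\beta-6}|\gamma|^2.$$
This bounds the joint density of the $n$ variables $\langle\tau,W_j\rangle$. For small $c$, they are all below $2cs^{\beta-3}$ with probability at most $e^{-n}$. Since $|W_j|\le CM/s$, a union bound over probes and over an $s^2$-net of directions $\tau$ gives (8).

### 3.2 Emulating a rank-one potential

A *gauge term* is an operator $\hat{\boldsymbol\sigma}\cdot\mathbf a(x)$ with $a_1,a_2\in\mathfrak g$. Let $\mathcal B_a$ be the disc of radius $c_0/M$ around $x_a$, with $c_0$ small.

**Lemma 1.** *There are smooth gauge terms $b_a$, supported in $\mathcal B_a$ and determined by $\mathbf A'$, with the following properties on $\mathcal G$. Their derivatives up to third order are poly. For all $\psi,\psi'\in H^1$,*
$$|\langle\psi',(b_a-v_av_a^{\mathsf T})\psi\rangle|\le\frac{w^2}{M^2}[\psi']_a[\psi]_a,\qquad[\psi]_a=\|\psi\|_{L^2(\mathcal B_a)}+\text{poly}\cdot\|\mathcal L\psi\|_{L^2(\mathcal B_a)}.$$

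*Proof.* First let $\psi,\psi'$ solve $\mathcal L\psi=0$ in $\mathcal B_a$ and have unit norm there. Rescaling the interior Schauder estimate gives $|\partial^k\psi|\le CM^{1+k}$ for $k\le2$ on the disc of half the radius. In this proof the exponent in $M^C$ does not depend on $q$.

Write $\nabla_j=\partial_j+iA_j$, $D_j\Phi=[\nabla_j,\Phi]$ and $\mathcal F=\operatorname{curl}\mathbf A+i[A_1,A_2]$. Let $\langle O\rangle=\langle\psi',O\psi\rangle$. For a smooth $\mathfrak g$-valued function $\Phi$ supported in the smaller disc,
$$2E\langle\hat\sigma_3\Phi\rangle=\langle\hat\sigma_1D_2\Phi-\hat\sigma_2D_1\Phi\rangle, \tag{9}$$
$$\langle\hat\sigma_3D_jD_j\Phi\rangle=\langle\{\mathcal F,\Phi\}\rangle-2E^2\langle\hat\sigma_3\Phi\rangle+2\langle\nabla_j\psi',\hat\sigma_3\Phi\nabla_j\psi\rangle. \tag{10}$$
Equation (9) is the statement $\langle\{\mathcal L,\hat\sigma_3\Phi\}\rangle=0$. Equation (10) follows by expanding the double commutator and using $H^2=-\nabla_j\nabla_j+\hat\sigma_3\mathcal F$.

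For each matrix $X$ in (3), we find a gauge term with expectation $\psi'(x_a)^\dagger X\psi(x_a)+O(s^{3-\beta}M^C)$.

*Currents.* For $X=\hat\sigma_{1}\tau$ or $\hat\sigma_2\tau$, take $\vartheta_s(\cdot-x_a)X$.

*Masses.* For $X=\hat\sigma_3\tau$, apply (9) to $\Phi=\vartheta_s(\cdot-x_a)\tau$ and divide by $2E$.

*Scalars.* Let $X=\{\tau',\tau\}$. By (8), the equation $\sum_j\gamma_jW_j=\tau'$ is solvable, and its solution of least Euclidean norm obeys $|\gamma|_1\le s^{3-\beta}M^C$. Take
$$\Phi=\varphi\,\tau,\qquad\varphi=\sum_j\gamma_j\,\partial_1\vartheta_s(\cdot-y_j).$$
Integration by parts gives $|\int\varphi h|\le|\gamma|_1\operatorname{Lip}(h)$. The last two terms of (10) are therefore $O(|\gamma|_1M^C)$.

In the term $\langle\{\mathcal F,\Phi\}\rangle$, replace $\psi,\psi'$ by their values at $x_a$. This also costs $O(|\gamma|_1M^C)$, because $\|\varphi\|_{L^1}\le C|\gamma|_1/s$ and the support lies within $4ns$ of $x_a$. Finally, $\int\varphi\mathcal F=\tau'+O(|\gamma|_1M^C)$, since $[A_1,A_2]$ is Lipschitz and $\mathbf A''$ is small. Thus the mass term on the left of (10) has the required expectation, and (9) converts it into a gauge term.

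To make these terms smooth and independent of $\mathbf A''$, replace $\mathbf A$ in every $D_j$ by the mollification $\hat{\mathbf A}$ of $\mathbf A'$ at scale $\epsilon^{1/\alpha}$. Do this first in (10), and then apply (9) to the resulting smooth function. We have $\|\mathbf A-\hat{\mathbf A}\|_{C^1}\le C\epsilon M$ and $\|\Phi\|_{C^2}\le Cs^{-5}$, so the extra error is $O(s^5M^C)$.

By linearity we can now emulate $w^2$ times the projector onto the basis spinor of $a$. On solutions, this point form differs from $v_av_a^{\mathsf T}$ by $O(w^3M^3)$. For large $q$ the total error is below $w^2/4M^2$.

For general $\psi$, solve $\mathcal L\psi_1=\mathcal L\psi$ in $\mathcal B_a$ by a Neumann series. The free Dirac fundamental solution has norm $O(c_0/M)$ on this disc, so $\|\psi_1\|\le\|\mathcal L\psi\|$. Apply the previous estimate to the solution $\psi-\psi_1$. Bound the terms containing $\psi_1$ or $\psi_1'$ using $\|b_a\|\le\text{poly}$. ∎

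### 3.3 A positive direction

The error in Lemma 1 has no sign. We cover it with a weak positive background:
$$B_a=b_a+\delta\sum_{a'}\omega_a(x_{a'})\,b_{a'}.$$
If $\mathbf A'$ violates the conditions in $\mathcal G$, we set $B_a=0$. The operator $B_a$ is a gauge term.

Fix a poly parameter $N\ge1/\delta$ that exceeds three quantities: the constant in $[\psi]_a$, $\sup|B_a|/\omega_a$, and the Cameron–Martin norm of $B_a$ with respect to $\mathbf A''$. By (2), the last of these is at most $C\epsilon^{-1}\|B_a\|_{H^3}$. Define
$$Z_a\psi=\big(\omega_a^{1/2}\psi,\ N\omega_a^{1/2}\mathcal L\psi\big).$$

**Lemma 2.** *On $\mathcal G$,*
$$|\langle\psi',(B_a-v_av_a^{\mathsf T}-\delta\omega_a)\psi\rangle|\le\frac{C\delta}M\|Z_a\psi'\|\,\|Z_a\psi\|. \tag{11}$$

*Proof.* Lemma 1 gives an error $w^2/M^2=\delta/M$ for $b_a$. Each point lies in at most $Cw^{-2}$ discs, so the errors in the sum total $C\delta/M^2$. By Poincaré's inequality and $\|\omega_a^{1/2}\nabla\psi\|\le CM\|Z_a\psi\|$, the operator $\sum_{a'}\omega_a(x_{a'})v_{a'}v_{a'}^{\mathsf T}$ differs from $\omega_a$ by at most $CwM\|Z_a\psi'\|\|Z_a\psi\|$ as a form. ∎

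## 4. Time-reversal symmetry: flow of the conductivity

### 4.1 Response to a single perturbation

Fix a probe $e$ and drop its index from $B,v,\omega,Z$. Let $G_t$ and $S_t$ belong to $H+tB$. With $t_0=N^{-4}$, we average over $t$ using
$$\mu(dt)=\frac1\pi\Big(\frac1{t^2}-\frac1{t_0^2}\Big)dt,\qquad|t|\le t_0.$$
Integrals are principal values at $t=0$. Define
$$\rho_e=\operatorname{tr}(\omega_e\operatorname{Im}G_<),\qquad\mathfrak e_e=\eta\big[C\delta\rho_e+\text{poly}\cdot(\rho_e+\eta)^{1/2}\big].$$
Translation invariance and subadditivity give $\mathbb E\rho_e\le C\,\mathbb E\rho$ and $\mathbb E\rho_e^{1/2}\le C\,\mathbb E\rho^{1/2}$. There are $O(L^2/w^2)$ probes, and $\delta/w^2=1/M$. Hence
$$\mathbb E\sum_e\mathfrak e_e=o(1). \tag{12}$$
This is the only place where multifractality enters.

**Lemma 3.** *On $\mathcal G$, for real $|t|\le t_0$, we can write*
$$S_t-S=(\zeta_t-1)uu^{\mathsf T}+\Xi_t,\qquad|\zeta_t|=1,$$
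*in such a way that*
$$\Big\|\eta\!\int\!\mu(dt)\,(S_t-S)+\tfrac12\kappa_euu^{\mathsf T}\Big\|_2\le\mathfrak e_e,\qquad\eta\!\int\!\mu(dt)\,\|\Xi_t\|_2^2\le\mathfrak e_e, \tag{13}$$
$$\eta\int\mu(dt)\,|\zeta_t-1|^2\zeta_t^k=\kappa_e\delta_{k0}+O_k(\mathfrak e_e),\qquad k\in\mathbb Z. \tag{14}$$

The perturbation thus acts like a rank-one reflection. Its phase is uniformly distributed when weighted by the squared size of the change.

*Proof. Step 1: analyticity.* Let $|t|\le t_0$ and $\operatorname{Im}t\le0$, and suppose $(\mathcal L+tB-i\eta)\psi=h$. The equation gives $\|Z\psi\|\le C\|\omega^{1/2}\psi\|+N\|h\|$. Then (11) gives $\langle\psi,B\psi\rangle\ge\frac\delta2\|\omega^{1/2}\psi\|^2-N^2\|h\|^2$. Taking the imaginary part of $\langle\psi,h\rangle$, we find
$$\eta\|\psi\|^2+\tfrac12\delta|\operatorname{Im}t|\,\|\omega^{1/2}\psi\|^2\le|\langle\psi,h\rangle|+\|h\|^2.$$
The operator is injective and Fredholm of index zero. So $G_t$ is analytic near the closed lower half-disc, and
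$$\|G_t\|\le\frac2\eta,\qquad\|ZG_t\|^2\le\frac C{\eta\delta|\operatorname{Im}t|},\qquad\|\omega^{1/2}G_t\omega^{1/2}\|\le\frac C{\delta|\operatorname{Im}t|}. \tag{15}$$

*Step 2: spectral averaging.* On the arc $t=t_0e^{-i\theta}$ we have $|1-t^2/t_0^2|=2\sin\theta$. Moving the contour onto this arc, the last bound in (15) gives
$$\Big\|\int t^2\mu(dt)\,\omega^{1/2}G_t\omega^{1/2}\Big\|\le C/\delta.$$
For real $t$ we have $\operatorname{Im}G_t=\eta G_tG_t^\dagger$. Also $\mathcal LG_t=1+(i\eta-tB)G_t$. It follows that every $t$-independent Hilbert–Schmidt operator $\Theta$ satisfies
$$\int t^2\mu(dt)\,\|\Theta ZG_t\|_2^2\le\frac{C\|\Theta\|_2^2}{\delta\eta}. \tag{16}$$

The same contour applies to any $U(t)$ that is analytic near the half-disc and has $U(0)=0$. It gives
$$\int\mu(dt)\,U(t)=-iU'(0)+O\Big(t_0^{-1}\int_0^\pi\sin\theta\,\|U(t_0e^{-i\theta})\|\,d\theta\Big). \tag{17}$$

*Step 3: factorization.* We claim that
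$$G(B-vv^{\mathsf T})=\Theta Z,\qquad\|\Theta\|_2^2\le C\delta^2\rho_e/\eta+\text{poly}. \tag{18}$$
By (11), $B-vv^{\mathsf T}=Z^\dagger RZ$ as a form, with $\|R\|\le C\delta$. By (6), $\|ZG_<^\dagger\|_2^2\le\rho_e/\eta+\text{poly}$. This proves the claim for $G_<$.

For $G_>$, write $B=\omega^{1/2}\tilde B\omega^{1/2}$ with $|\tilde B|\le N$. Then
$$G_>B=\big[G_>\omega^{1/4}\big]\,\tilde B\,\big[\omega^{1/4}(H-i)^{-1}\big]\,(H-i)\omega^{1/2}.$$
Both brackets have poly $\|\cdot\|_4$ norm by (6). The last factor is a bounded operator times $Z$. So is $v^{\mathsf T}$, which handles the rank-one term $G_>vv^{\mathsf T}$. This proves (18).

The resolvent identity now reads
$$S_t-S=-2i\eta t\,(Gv)(v^{\mathsf T}G_t)+\Xi_t^0,\qquad\Xi_t^0=-2i\eta t\,\Theta ZG_t.$$
By (16) and (18), $\eta\int\mu\|\Xi_t^0\|_2^2\le\mathfrak e_e$.

We also have $\|Gv\|^2\le C(\rho_e/\eta+1)$. With (15), this shows that on the arc
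$$\|S_t-S\|_2\le\text{poly}\cdot(\rho_e+\eta)^{1/2}(\sin\theta)^{-1/2}. \tag{19}$$
Hence (17) gives $\eta\int\mu\,(S_t-S)=-2\eta^2GBG+O(\mathfrak e_e)$ in Hilbert–Schmidt norm. Replacing $B$ by $vv^{\mathsf T}$ costs at most $2\eta^2\|\Theta\|_2\|ZG\|=O(\mathfrak e_e)$, because $\|ZG\|\le(\rho_e/\eta)^{1/2}+\text{poly}$. Since $2\eta Gv=\sqrt{\kappa_e}\,u$, the first bound in (13) follows.

*Step 4: the phase.* Let $z_t=u^\dagger S_t\bar u$. We have $(1-uu^\dagger)(S_t-S)=(1-uu^\dagger)\Xi_t^0$, and $S_t-S$ is symmetric. Therefore
$$\|S_t-S-(z_t-1)uu^{\mathsf T}\|_2\le2\|\Xi^0_t\|_2.$$
For real $t$, unitarity and (4) give $0\le1-|z_t|^2\le\|\Xi_t^0\|_2^2$. Put $\zeta_t=z_t/|z_t|$, with $\zeta_t=1$ if $z_t=0$. Then $|\zeta_t-z_t|\le\min(1,\|\Xi^0_t\|_2^2)$, and the second bound in (13) follows after enlarging the constants in $\mathfrak e_e$.

On the unit circle,
$$|\zeta-1|^2=-2\operatorname{Re}(\zeta-1),\qquad|\zeta-1|^2\zeta^k=-(\zeta-1)^2\zeta^{k-1}\quad(k\ge1).$$
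Replacing $\zeta_t$ by $z_t$ on the right-hand sides costs $O_k(\mathfrak e_e)$ after integration. The case $k=0$ of (14) now follows from (13). For $k\ge1$, the function $(z_t-1)^2z_t^{k-1}$ has a double zero at $t=0$. Only the arc contributes in (17), and (19) bounds it. Complex conjugation gives $k<0$. ∎

### 4.2 Flow inequality

Condition on $\mathbf A'$. The Cameron–Martin theorem [16] states that the law of $H+tB_e$ has density
$$\exp\big(t\xi_e-t^2\varsigma_e^2/2\big) \tag{20}$$
with respect to the law of $H$. Here $\xi_e$ is a centered Gaussian variable of variance $\varsigma_e^2\le N^2$. Pairing $t$ with $-t$ cancels the linear term. Every observable with $|F|\le1$ therefore satisfies
$$\Big|\eta\sum_e\int\mu(dt)\,\mathbb E\big[F(H+tB_e)-F(H)\big]\Big|\le CKw^{-2}t_0N^2=o(1). \tag{21}$$

Write $f_a=f(x_a)$. Define the probe dissipation, the net current drawn by a probe, and its mean square:
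$$\mathcal Q=\frac12\sum_f\sum_{a,b}|T_{ab}|^2(f_a-f_b)^2,\qquad j_e(f)=\sum_b|T_{be}|^2(f_b-f_e),\qquad\mathcal D=\sum_f\sum_e\frac{j_e(f)^2}{\kappa_e}.$$
Replacing $f$ by its step approximation changes $\|P[f,S]P\|_2$ by at most $C(w/L)\|TP\|_2$. Hence $\mathbb E\mathcal Q\le C\,\mathbb E\sigma_L+o(1)$.

**Proposition 4.**
$$K\frac{d}{dK}\,\mathbb E\frac{\mathcal Q}{1+\mathcal Q}\ \ge\ \mathbb E\frac{\mathcal D}{(1+\mathcal Q)^2}-o(1). \tag{22}$$

*Proof.* Work on $\mathcal G$ and treat one profile, regarded as the diagonal matrix $f_a$. Put $\tilde T=PTP$, $J=[f,\tilde T]$ and $\mathcal Q_f=\frac12\|J\|_2^2$. The perturbation $tB_e$ changes $\mathcal Q_f$ by
$$\operatorname{Re}\langle J,[f,P(S_t-S)P]\rangle+\tfrac12\|[f,P(S_t-S)P]\|_2^2,$$
where the inner product is that of Hilbert–Schmidt operators. Apply $\eta\sum_e\int\mu$ to each term.

For the linear term, (13) produces $-\frac12\sum_e\kappa_ePuu^{\mathsf T}P=\frac12\tilde T^2$. On the other hand, $\eta\partial_\eta T=T+\frac12T^2$, and $\|PT^2P-\tilde T^2\|_2\le\mathfrak l$. The linear term therefore contributes
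$$\eta\partial_\eta\mathcal Q_f-2\mathcal Q_f+O\Big(\mathcal Q^{1/2}\big[\mathfrak l+\textstyle\sum_e\mathfrak e_e\big]\Big).$$

For the quadratic term, (13) and (14) give the following contribution from probe $e$, up to an error $O(\mathfrak e_e+\sqrt{\kappa_e\mathfrak e_e})$:
$$\frac{\kappa_e}2\sum_{a,b}|u_a|^2|u_b|^2(f_a-f_b)^2\le\sum_b|T_{be}|^2(f_b-f_e)^2-\frac{j_e(f)^2}{\kappa_e}.$$
Here we expanded around $f_e$ and used $\sum_a|u_a|^2\le1$. The last term is a square because the same vector $u$ describes incoming and outgoing waves. The first terms sum to $2\mathcal Q_f$.

After summing over profiles, the averaged change of $\mathcal Q$ is at most $\eta\partial_\eta\mathcal Q-\mathcal D$, plus errors. Now apply (21) to the concave function $\Psi(\mathcal Q)=\mathcal Q/(1+\mathcal Q)$, and use $\Psi(\mathcal Q_t)-\Psi(\mathcal Q)\le\Psi'(\mathcal Q)(\mathcal Q_t-\mathcal Q)$. Since $\Psi'(\mathcal Q)(1+\mathcal Q^{1/2})\le2$, the errors have mean $o(1)$ by (5), (7) and (12).

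On $\mathcal G^c$, all quantities involved, including the second $t$-derivative of $\Psi(\mathcal Q_t)$ and the $\eta$-derivative of $\mathcal Q$, are bounded by powers of $L$. That event therefore contributes $O(L^{-\infty})$. ∎

Inequality (22) says that the conductivity can only fall as the broadening is reduced. It holds at every disorder strength.

## 5. Two dimensions: no conducting fixed point

### 5.1 Scales at which the flow stops

Integrating (22) and applying Fatou's lemma gives
$$\int_1^\infty\frac{dK}K\,\liminf_{L\to\infty}\mathbb E\frac{\mathcal D}{(1+\mathcal Q)^2}\le1.$$
Hence there are $K_n\to\infty$ and arbitrarily large $L_n$ along which the expectation tends to zero. We take $L_n$ so large that each of the countably many $o(1)$ terms used below also tends to zero.

Call a random variable *negligible* if it tends to zero in probability along this sequence. By (C1), $\mathcal Q$ is tight, so $\mathcal D$ is negligible. It suffices to prove that $g_\chi$ is negligible.

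From now on, $f$ denotes one of the four step profiles multiplied by $\sqrt K/2\pi$. Then $\sum_f(f_a-f_b)^2\asymp\operatorname{dist}(x_a,x_b)^2/\ell^2$. For an integer $R$, let $\Lambda=\Lambda_R$ be the set of probes in the centered square of side $R\ell$, and let $P_\Lambda$ be the corresponding projector. Define
$$Y=S^\dagger fS-f,\qquad\kappa_\Lambda=\|TP_\Lambda\|_2^2,\qquad m_\Lambda=\|YP_\Lambda\|_2^2.$$
Note that $Yv_e=S^\dagger(f-f_e)Tv_e$.

The square occupies a fraction $R^2/K$ of the torus. Translation invariance, (5), (7) and (C1) show that $\kappa_\Lambda$ and $m_\Lambda$ are **tight**. This is where the dimension matters: a dephasing area contains a bounded number of levels in the window $\eta$.

We shall show in turn that the following three sums are negligible:
$$F_0=\sum_{a\in\Lambda}|Y_{aa}|,\qquad F_1=\sum_{a,e\in\Lambda}|T_{ae}||Y_{ae}|,\qquad F_2=\sum_{a,b,e\in\Lambda}|T_{ab}||T_{be}||Y_{ae}|.$$

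For $F_0$, observe that $Y_{aa}$ equals $\sqrt Kj_a/2\pi$, up to terms whose moduli sum to at most $C\sqrt K\,\mathfrak l$. By Cauchy–Schwarz,
$$F_0\le C\Big(\kappa_\Lambda\cdot K\sum_{a\in\Lambda}j_a^2/\kappa_a\Big)^{1/2}+C\sqrt K\,\mathfrak l.$$
Restricted to the translation-invariant event $\{\mathcal D\le\varepsilon\}$, the factor $K\sum_{\Lambda}j_a^2/\kappa_a$ has mean at most $CR^2\varepsilon$. So $F_0$ is negligible.

### 5.2 Stability under reflections

For a function $F$ of the unitary $S$, define
$$\mathcal AF(S)=\sum_{e\in\Lambda}\kappa_e\,\big\langle F\big(S+(\zeta-1)uu^{\mathsf T}\big)\big\rangle_\zeta,$$
where $u=u^{(e)}$ and the average is over the unit circle. By (4), the reflected operator $S'=S[1+(\zeta-1)\bar uu^{\mathsf T}]$ is unitary. Using $|\zeta-1|^2=-2\operatorname{Re}(\zeta-1)$, its matrix $Y'$ is
$$Y'=Y+(\zeta-1)\,yu^{\mathsf T}+(\bar\zeta-1)\,\bar uy^\dagger,\qquad y=S^\dagger(f-u^\dagger fu)u. \tag{23}$$
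Moreover,
$$Yv_e=i\sqrt{\kappa_e}\,\big(y+\kappa_e^{-1}Y_{ee}\,\bar u\big),\qquad\kappa_e\|y\|^2\le\|Yv_e\|^2. \tag{24}$$

**Lemma 5.** *Let $F$ be $F_0$ or $F_1$. If $F$ is negligible, then so is $\mathcal AF$.*

*Proof.* First let $\tilde F$ take values in $[0,1]$ and be Lipschitz in $\|\cdot\|_2$, with a constant independent of $L$. We claim that
$$\mathbb E\,\mathcal A\tilde F\le2\,\mathbb E[\kappa_\Lambda\tilde F]+o(1). \tag{25}$$
Consider the two quantities
$$I=\eta\sum_{e\in\Lambda}\int\mu(dt)\,\mathbb E\big[\|S_t-S\|^2\tilde F(S_t)\big],\qquad I'=\eta\sum_{e\in\Lambda}\int\mu(dt)\,\mathbb E\big[\|S_t-S\|^2\tilde F(S)\big].$$

By (13), we may replace $S_t$ by $S+(\zeta_t-1)uu^{\mathsf T}$. On $\mathcal G$ this costs $O(\sum_e[\mathfrak e_e+\sqrt{\kappa_e\mathfrak e_e}])$, which has mean $o(1)$. Lipschitz functions of $\zeta$ are uniformly approximated by their Fejér sums. Hence (14) gives
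$$I=\mathbb E\,\mathcal A\tilde F+o(1),\qquad I'=\mathbb E[\kappa_\Lambda\tilde F]+o(1).$$

The weight $\|S_t-S\|^2$ is symmetric in the two Hamiltonians, and $\mu$ is even. Shifting the field by $-tB_e$ thus turns $I$ into $I'$ with the density (20) inserted. That density is at most $2$ unless $|\xi_e|>NM$. This event and $\mathcal G^c$ contribute $O(L^{-\infty})$, because $\|S_t-S\|\le2N|t|/\eta$. This proves (25).

Now $F$ is Lipschitz on sets where $\kappa_\Lambda$ is bounded, with a constant depending only on $K$ and that bound. Apply (25) to $\min(F,1)$ multiplied by a Lipschitz cutoff in $\sqrt{\kappa_\Lambda}$. A reflection changes $\sqrt{\kappa_\Lambda}$ by at most $2$, and $\kappa_\Lambda$ is tight. Therefore $\mathcal A\min(F,1)$ is negligible.

Finally, $F^2\le\kappa_\Lambda m_\Lambda$ for every unitary $S$. With (23) and (24), this gives
$$\mathcal A(F^2)\le(\sqrt{\kappa_\Lambda}+2)^2(2\kappa_\Lambda+32)\,m_\Lambda,$$
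which is tight. Cauchy–Schwarz yields
$$\mathcal AF\le\mathcal A\min(F,1)+\big[\mathcal A(F^2)\,\mathcal A\min(F,1)\big]^{1/2}.$$
The right side is negligible. ∎

### 5.3 Vanishing of the conductance

*First reflection.* By (23), the coefficient of $\zeta$ in $Y'_{aa}$ is $y_au_a$. So $\langle|Y'_{aa}|\rangle_\zeta\ge|y_au_a|$. From (4) and (24),
$$\kappa_e|y_au_a|\ge|T_{ae}||Y_{ae}|-|Y_{ee}||u_a|^2.$$
Summing over $a,e\in\Lambda$ gives $F_1\le\mathcal AF_0+F_0$. By Lemma 5, $F_1$ is negligible.

*Second reflection.* Reflect at a probe $b$, so that now $u=u^{(b)}$. For a polynomial $p$, let $\mathfrak M(p)=\exp\langle\ln|p|\rangle_\zeta$ be its Mahler measure. It is multiplicative, and $\mathfrak M(p)\le\langle|p|\rangle_\zeta$.

The polynomial $T'_{ae}=T_{ae}+(\zeta-1)u_au_e$ has $\mathfrak M\ge|u_au_e|$. The polynomial $\zeta Y'_{ae}$ has degree at most two and equals $Y_{ae}$ at $\zeta=1$, so it has $\mathfrak M\ge|Y_{ae}|/4$. Both facts follow by factoring into linear terms. Thus
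$$\kappa_b\,\langle|T'_{ae}||Y'_{ae}|\rangle_\zeta\ge\tfrac14|T_{ab}||T_{be}||Y_{ae}|.$$
This gives $F_2\le4\mathcal AF_1$, so $F_2$ is negligible.

*Local dissipation.* Fix $R_0$ and take $R\ge2R_0$. Let $P_0$ project onto $\Lambda_0=\Lambda_{R_0}$, and put $J_0=P_0[f,S]P_0$. Its entries obey $|(J_0)_{be}|\le CR_0|T_{be}|$. Since $[f,S]=Y+TY$,
$$\|J_0\|_2^2=\langle J_0,Y\rangle+\langle J_0,TP_\Lambda Y\rangle+\langle J_0,T(1-P_\Lambda)Y\rangle.$$
Using $\|J_0\|_2^2\le m_{\Lambda_0}$ and the symmetry of $T$, we obtain
$$\|J_0\|_2^2\le CR_0(F_1+F_2)+m_{\Lambda_0}\|(1-P_\Lambda)TP_0\|_2.$$
A jump from $\Lambda_0$ to a probe outside $\Lambda$ has length at least $R\ell/4$. Hence
$$\|(1-P_\Lambda)TP_0\|_2^2\le\mathfrak l+CR^{-2}\sum_fm_{\Lambda_0}. \tag{26}$$
Let $n\to\infty$ and then $R\to\infty$. By tightness, $\|J_0\|_2$ is negligible for every $R_0$ and each of the four profiles.

*Conclusion.* Write $\chi$ for $\chi(\cdot/\ell)$, and choose $R'$ so that $\Lambda_{R'}$ covers its support. Split the sum $\sum_{a,b}|T_{ab}|^2(\chi_a-\chi_b)^2$ into two parts. Pairs inside $\Lambda_0$ contribute at most $C\sum_f\|J_0\|_2^2$. The remaining pairs are jumps from $\Lambda_{R'}$ out of $\Lambda_0$. As in (26), they contribute at most $CR_0^{-2}\sum_fm_{\Lambda_{R'}}$. Letting $R_0\to\infty$ shows that the sum is negligible. By (5), so is $\|P[\chi,S]P\|_2$.

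It remains to remove the projectors. Up to a phase, $[\chi,S]=2\eta\,G(\hat{\boldsymbol\sigma}\cdot\nabla\chi)G$. The terms containing $G_>$ have Hilbert–Schmidt norm at most
$$C\ell^{-1}\eta\big(\|G_<\|_2+\|G_>\|_4^2\big),$$
which is negligible by (C1) and (6). For the remaining term, $\|(1-P)\Pi\|\le CwM$ gives
$$\|\Pi[\chi,S]\Pi\|_2\le2\|P\Pi[\chi,S]\Pi P\|_2.$$
Therefore $g_\chi$ is negligible. Since the $L_n$ could be chosen arbitrarily large, the Theorem follows. ∎

## 6. Discussion

**CI.** The stacking conjecture fails for the Hamiltonian (1) with covariance (2), at every nonzero energy. For isotropic $\hat\delta_\xi$, the ensemble is invariant under rotations, reflections and color rotations. Neither these statistical symmetries nor the absence of additional bands protects a critical stack. The Dirac point is not affected, because the construction divides by $E$ in (9).

The Theorem shows that (C1)–(C3) cannot all hold. It does not say which one fails. We expect (C3) to fail, through Anderson localization.

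The Theorem also gives no crossover length, so it is consistent with the finite-size data of [5,8]. It shows that those data cannot be extrapolated to a critical point in these ensembles. An exactly Gaussian correlator does not satisfy (2). However, a simulation with a hard momentum cutoff samples only a bounded range of $p$, and there are covariances satisfying (2) that agree with the Gaussian one on that range.

**AIII.** The proof does not apply to this class. Without a real structure, the square in $\mathcal D$ becomes a product of incoming and outgoing currents, which has no sign. A useful check is to keep only the $\hat\tau_3$ component of the disorder in (1) with $\nu=2$. The model then splits into two time-reversed copies of the $\nu=1$ class AIII surface, which is expected to be critical [6,17]. In that case the ensemble does not contain the color-mixing perturbations of Lemma 1, and the argument fails as it should.

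**DIII.** Here time reversal squares to $-1$, so there are no real spinors and no symmetric rank-one potentials. We make no claim about the stack reported in [7].

## 7. Outlook and further directions

Several questions remain open.

1. Prove (C1) and (C2) for the ensemble (1)–(2), and strengthen the conclusion to exponential localization.
2. Treat analytic covariances. The roughness estimate (8) is then unavailable, and scalar potentials must be generated in another way.
3. Compute $\mathcal D$ numerically. It requires only the eigenstates already used for the Kubo formula. By (22), it bounds the residual flow of an apparent conductivity plateau from below.
4. Decide whether class AIII surfaces with even winding number have a critical stack.
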